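\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diver}{div}

\title[Unconditional entropy decay via coarse graining]{Unconditional entropy decay via phase-space coarse graining:\\ the Fokker--Planck equation with local alignment}
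\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove exponential decay of relative entropy for large weak solutions of the kinetic Fokker--Planck equation with local alignment on the torus, in every dimension $d$. The collision operator is nonlinear, local in space, and conserves mass and momentum. The initial law needs only finite entropy and a velocity moment of order greater than $3d+2$. No smallness, regularity, or absence of vacuum is assumed at any time. For friction $\gamma$, the rate is an absolute constant times $\min\{\gamma,\gamma^{-1}\}$, and this order is optimal for $d\ge2$. The proof rests on a dimension-free observability inequality for free transport perturbed by an arbitrary square-integrable force. It bounds the entropy carried by spatial inhomogeneity in terms of the action of the force and the Fisher information relative to the local Maxwellian. We obtain it by adapting the scale-integrated corrector of Li and Lu to a Gaussian coarse graining with kinetic scaling. The bulk velocity, which the collisions do not dissipate, enters only through the error of estimating it from the velocity of one particle, and this error is controlled by entropy.
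\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $H$-theorem drives a gas toward local equilibrium, but it does not say how fast spatial inhomogeneities disappear. Desvillettes and Villani obtained a rate for the Boltzmann equation, assuming that the solution stays smooth and strictly positive uniformly in time~\cite{DV}. Villani extended the argument to a general class of nonlinear equations~\cite[Part~III]{Villani}. Under similar hypotheses, Gualdani, Mischler, and Mouhot made the rate exponential for hard spheres~\cite{GMM}. Such a priori bounds are not known for large data. For the weak solutions that are known to exist, the classical arguments use compactness and give no rate~\cite{Des}.

We remove the a priori hypotheses for the kinetic Fokker--Planck equation with local alignment,
\begin{equation}\label{eq:FP}
 \partial_tf+v\cdot\nabla_xf=\gamma\,\nabla_v\cdot\bigl(\nabla_vf+(v-u)f\bigr),\qquad
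 u(t,x)=\frac{\int vf\dd v}{\int f\dd v},
\end{equation}
on $\T^d\times\R^d$, with friction $\gamma>0$. The right-hand side is the isothermal Fokker--Planck collision operator. Like the Boltzmann operator, it is nonlinear, acts at fixed $x$, conserves momentum, and vanishes on local Maxwellians of arbitrary density and bulk velocity. It is also the short-range limit of alignment models in collective dynamics.

Karper, Mellet, and Trivisa constructed global weak solutions for large data for models of this type and derived isothermal Euler equations from them~\cite{KMT13,KMT15}. Choi proved exponential convergence for smooth solutions near equilibrium~\cite{Choi}. For large data, Shvydkoy proved exponential relaxation for models in which $u$ is replaced by a smooth nonlocal average~\cite{Shv22,Shv24}. Anceschi and Zhu treated a local nonlinear operator that conserves only mass, under pointwise Maxwellian bounds on the data~\cite{AZ}. To our knowledge, no rate of convergence was known for \eqref{eq:FP} away from equilibrium.

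There are two obstacles. The first is that entropy production does not see the bulk velocity. Entropic hypocoercivity for linear equations~\cite{Villani,Lu,LLst,LL} uses the velocity Fisher information relative to a fixed Maxwellian. For \eqref{eq:FP}, this quantity exceeds the dissipated one by $\int|u|^2f$, which can be comparable to the whole entropy. The usual remedy is a Korn inequality, but it would have to be weighted by a density that may vanish or be unbounded. The second obstacle is that the available bounds on velocity moments grow with time. Kinetic energy could therefore accumulate in a small set of fast particles that rarely meet the others.

Our first main result, Theorem~\ref{thm:obs}, concerns free transport perturbed by any square-integrable force. Over a fixed time window, it bounds the relative entropy between $f$ and its spatial average by the action of the force and the Fisher information relative to the local Maxwellian. It also gives a third of a spatial derivative of $\sqrt f$. The inequality is Galilean invariant, and its constants are absolute.

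The method comes from Li and Lu~\cite{LL}, who proved entropy decay for the underdamped Langevin dynamics of lattice field theories. They extend the Polchinski flow of Bauerschmidt and Bodineau~\cite{BB} to phase space, integrate position--momentum cross terms over its scales, and control a force defect by energy estimates in the scale variable. We follow this scheme, and Lemmas~\ref{lem:energy} and~\ref{lem:cross} are versions of their identities. Section~\ref{sec:strategy} describes the changes needed for a nonlinear equation with a conserved momentum.

Our second main result, Theorem~\ref{thm:decay}, applies the inequality to \eqref{eq:FP}. Every weak solution whose initial law has finite entropy and a velocity moment of order $k>3d+2$ satisfies
\[
 \Ent(f_t\mid\mu)\le C\,e^{-\lambda_*\min\{\gamma,\gamma^{-1}\}\,t}\,\Ent(f_0\mid\mu),
\]
where $\mu$ is the global Maxwellian with the same momentum. The prefactor depends on the size of the data, but $\lambda_*$ is an absolute constant. For $d\ge2$, the dependence on $\gamma$ is optimal (\S~\ref{sec:optimal}). Without the moment condition we prove a weaker, time-integrated estimate (Corollary~\ref{cor:L1}). We do not treat collision operators that also conserve energy, such as those of Landau and Boltzmann.

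\subsection*{Use of AI tools}
This paper was written by an AI system and has not been refereed.

\section{Preliminaries}

This section introduces the entropy functionals, recalls some formulas for Gaussian noise, and defines weak solutions of \eqref{eq:FP}.

We take $\T^d=\R^d/\mathbb Z^d$. Given a probability density $f$ on $\T^d\times\R^d$, we regard $(x,v)$ as a random point with law $f$, and all auxiliary noises are independent of it. We write $\norm X=(\E|X|^2)^{1/2}$, with the Hilbert--Schmidt norm for matrices. We set $\Ent(f)=\int f\log f$ and $\Ent(f\mid f')=\int f\log(f/f')$. The Gaussian density in $v$ with mean $u$ and identity covariance is $\mu_u$, and $\mu=\mu_0$. The letters $C,C_1,C_2,\dots$ denote absolute constants, and other dependence is indicated.

\subsection{Entropy functionals and controlled paths}

Let $\cH(f)=\Ent(f\mid\mu)$ be finite; equivalently, $\Ent(f)$ and $\norm v$ are finite. Denote the marginals by $\rho(x)$ and $\bar f(v)$, and let $u(x)=\E[v\mid x]$. If $\nabla_v\sqrt f\in L^2$, define
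\begin{equation}\label{eq:scores0}
 b=\nabla_v\log f,\qquad \xi=b+v-u,\qquad U=b+v=u+\xi,\qquad \cI(f)=\norm\xi^2 .
\end{equation}
Otherwise set $\cI(f)=\infty$. Thus $\cI$ is the Fisher information relative to the local Maxwellian $\rho\mu_u$, and $\E[\xi\mid x]=0$.

Let $\mathsf K_\ell f$ be the law of $(x+\ell\zeta,v)$, with $\zeta$ a standard Gaussian vector. We measure inhomogeneity by
\begin{equation}\label{eq:MN}
 \cM(f)=\Ent(f\mid\bar f)=\Ent(f)-\Ent(\bar f),\qquad
 \cN(f)=\sup_{0<\ell\le1}\frac{\Ent(f)-\Ent(\mathsf K_\ell f)}{\ell^{2/3}} .
\end{equation}
We call $\cM$ the \emph{spatial entropy}. It satisfies $\Ent(\rho)\le\cM(f)\le\cH(f)$. By data processing, it does not increase when independent noise is added to $x$ or to $v$.

We use the bound $\int(\sqrt f-\sqrt{f'})^2\le\Ent(f\mid f')$ and two dimension-free logarithmic Sobolev inequalities~\cite[Chapter~5]{BGL}. On the torus, $\Ent(\rho)\le\frac12\int|\nabla\rho|^2/\rho$. The Gaussian inequality, applied at fixed $x$, gives $\Ent(f\mid\rho\mu_u)\le\frac12\cI(f)$. Therefore
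\begin{equation}\label{eq:split}
 \cH(f)=\Ent(f\mid\rho\mu_u)+\Ent(\rho)+\tfrac12\norm u^2\le\tfrac12\cI(f)+\cM(f)+\tfrac12\norm u^2 .
\end{equation}

A \emph{controlled path} on $[0,T]$ is a narrowly continuous family of probability densities $f_t$, together with a measurable field $W_t(x,v)\in\R^d$, such that
\begin{equation}\label{eq:control}
 \partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(fW)
\end{equation}
in distributions, $\sup_t\cH(f_t)<\infty$, and $\cD_t:=\norm{W_t}^2+\cI(f_t)$ is integrable on $[0,T]$. Here the norm is taken under $f_t$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Chain rule]\label{lem:chain}
Along a controlled path, $\Ent(f_t)$ and $\cM(f_t)$ are absolutely continuous, with
\[
 \frac{\mathrm d}{\mathrm dt}\Ent(f_t)=-\E[W\cdot b],\qquad
 \frac{\mathrm d}{\mathrm dt}\cM(f_t)=-\E\bigl[W\cdot(U-\E[U\mid v])\bigr].
\]
\end{lemma}

\subsection{Gaussian observations}

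Let $\alpha,\beta>0$, let $\zeta,\zeta'$ be independent standard Gaussian vectors, and let $F$ be the density of $(y,w)=(x+\sqrt\alpha\,\zeta,v+\sqrt\beta\,\zeta')$. Differentiating the Gaussian kernel gives
\begin{equation}\label{eq:noise}
 \nabla_y\log F=-\alpha^{-1/2}\E[\zeta\mid y,w],\qquad \nabla_w\log F=-\beta^{-1/2}\E[\zeta'\mid y,w].
\end{equation}
The second formula is equivalent to Tweedie's identity
\begin{equation}\label{eq:tweedie}
 \E[v\mid y,w]=w+\beta\,\nabla_w\log F .
\end{equation}
If $\cI(f)<\infty$, placing the derivative on $f$ gives $\nabla_w\log F=\E[b\mid y,w]$. Hence
\begin{equation}\label{eq:Ucond}
 \E[U\mid y,w]=(1+\beta)\nabla_w\log F+w .
\end{equation}
The formulas for $\nabla_w\log F$ also hold when $\alpha=0$. Finally, if $\bar F$ is the velocity marginal of $F$, then
\begin{equation}\label{eq:marginal}
 \E[\nabla_y\log F\mid w]=0,\qquad \E[\nabla_w\log F\mid w]=\nabla\log\bar F(w).
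\end{equation}

\subsection{The Fokker--Planck equation with local alignment}

A \emph{weak solution} of \eqref{eq:FP} is a narrowly continuous family of probability measures $(f_t)_{t\ge0}$, with $\int|v|^2f_t$ locally bounded in time, that solves \eqref{eq:FP} in distributions with $u=\E[v\mid x]$. The equation makes sense because $\norm u\le\norm v$. Our results apply to every weak solution, however it is constructed. Write $m_k(f)=(\E|v|^k)^{2/k}$. The next lemma is also proved in Appendix~\ref{app}.

\begin{lemma}[Entropy balance and moments]\label{lem:weak}
A weak solution with $\cH(f_0)<\infty$ is a controlled path on every bounded interval, with $W=\gamma\xi$. The momentum $\E v$ is conserved, and for $0\le t_1\le t_2$,
\begin{equation}\label{eq:Htheorem}
 \cH(f_{t_1})-\cH(f_{t_2})=\gamma\int_{t_1}^{t_2}\cI(f_t)\dd t .
\end{equation}
For every $k\ge2$,
\begin{equation}\label{eq:moments}
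 m_k(f_t)\le m_k(f_0)+2d(k-1)\gamma t .
\end{equation}
\end{lemma}

If $f$ is a weak solution and $\bar u\in\R^d$, then so is $f_t(x+t\bar u,v+\bar u)$. There is thus no loss in assuming zero momentum.

\section{Main results}

We state the inequality for controlled paths, then its consequences for \eqref{eq:FP}, and then outline the proofs.

\subsection{Observability of the spatial entropy}

\begin{theorem}[Observability of the spatial entropy]\label{thm:obs}
There are absolute constants $T_*,C_*>0$ such that, in every dimension, every controlled path on $[0,T_*]$ satisfies
\begin{equation}\label{eq:obs}
 \sup_{0\le t\le T_*}\cM(f_t)+\int_0^{T_*}\cN(f_t)\dd t\le C_*\int_0^{T_*}\bigl(\norm{W_t}^2+\cI(f_t)\bigr)\dd t .
\end{equation}
\end{theorem}

The right-hand side vanishes exactly when $f$ is a local Maxwellian of unit temperature, driven by no force. The theorem is a quantitative form of the fact that such a solution of free transport on the torus is spatially homogeneous.

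\begin{remark}
Space-time inequalities for kinetic equations were introduced in $L^2$ in~\cite{AAMN}, and for the entropy of controlled paths in~\cite{LLst}. The inequality of~\cite{LLst}, for a convex confining potential, has the Fisher information $\norm U^2=\cI(f)+\norm u^2$ on its right-hand side. The point of \eqref{eq:obs} is that $\norm u^2$ is absent. The exponent in $\cN$ corresponds to the gain of $1/3$ of a derivative in the linear hypoelliptic estimate of Bouchut~\cite{Bouchut}.
\end{remark}

\subsection{Unconditional entropy decay for local alignment}

\begin{theorem}[Unconditional entropy decay]\label{thm:decay}
There is an absolute constant $\lambda_*>0$ with the following property. Let $d\ge1$, $\gamma>0$, $k>3d+2$, and $E<\infty$. Every weak solution of \eqref{eq:FP} with zero momentum and $\cH(f_0)+m_k(f_0)\le E$ satisfies
\begin{equation}\label{eq:decay}
 \cH(f_t)\le C_{d,k,\gamma,E}\;e^{-\lambda_*\min\{\gamma,\gamma^{-1}\}\,t}\;\cH(f_0),\qquad t\ge0 .
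\end{equation}
\end{theorem}

By Pinsker's inequality, $f_t$ converges to $\mu$ exponentially in $L^1$. When only the entropy is finite, the proof gives the following.

\begin{corollary}[Data of finite entropy]\label{cor:L1}
Every weak solution with zero momentum and $\cH(f_0)<\infty$ satisfies
\[
 \int_0^\infty\norm{f_t-\mu}_{L^1}^2\dd t\le C(\gamma+\gamma^{-1})\,\cH(f_0)\bigl(1+\cH(f_0)\bigr).
\]
\end{corollary}

\subsection{Strategy of the proof}\label{sec:strategy}

As in~\cite{LL}, we add Gaussian noise to position and velocity and write entropy as an integral of Fisher informations over the noise level $s$. Free transport makes the pairing of the position and velocity scores decrease at the rate of the position Fisher information. The corrector is an integral of these pairings over $s$.

There is no reference Gibbs measure in our setting, so we use plain Gaussian convolution and decompose $\cM$ in place of $\cH$. This keeps every step Galilean invariant. The convolution does not commute with free transport, and the commutator acts as a force defect. We give the noise variance $s^3$ in position and $\delta s$ in velocity. The small constant $\delta$ makes the defect small. The powers of $s$ are the kinetic scaling familiar from hypoelliptic regularization~\cite{Herau}, and they produce the gain of regularity.

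The error terms contain derivatives of the coarse-grained version of $U=u+\xi$. Their integral over scales is the conditional variance of $U$ given the observation. Bounding it by $\norm U^2$ would bring back the undissipated term $\norm u^2$. However, the observation contains the velocity of the particle, which is $u$ plus an almost Gaussian noise. The relation between mutual information and estimation error~\cite{GSV} then bounds the conditional variance by $\cM+\cI$ (Lemma~\ref{lem:mmse}). This step takes the place of Korn's inequality.

To pass from $\cM$ to $\cH$ we must bound $\norm u^2$. The difficulty is the set of positions where $f$ is far from a fixed Maxwellian. That set has volume at most $C\cQ$, with $\cQ=\cM+\cN+\cI$. By the gain of regularity, the excess mass on it is of order a power of $\cQ$ strictly greater than one (Proposition~\ref{prop:static}). This superlinear bound overcomes the growth of the moments in \eqref{eq:moments}.

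\section{Coarse graining and free transport}

We derive the evolution of the coarse-grained density, first in scale and then in time. The differentiations and integrations by parts are justified in Appendix~\ref{app}.

\subsection{Scale evolution and entropy decomposition}

Fix $\delta=2^{-13}$, and let $B,B'$ be independent standard Brownian motions in $\R^d$. For a density $f$ with $\cH(f)<\infty$, the observation at scale $s\in(0,1]$ is
\[
 (y_s,w_s)=(x+B_{s^3},\,v+B'_{\delta s}).
\]
Its density $F_s$ solves
\begin{equation}\label{eq:heat}
 \partial_sF_s=\mathsf L_sF_s,\qquad \mathsf L_s=\tfrac32s^2\Delta_y+\tfrac\delta2\Delta_w .
\end{equation}
Functions of $(y,w)$ are evaluated at $(y_s,w_s)$ inside expectations. Define
\[
 a_s=\nabla_y\log F_s,\qquad b_s=\nabla_w\log F_s,\qquad U_s=(1+\delta s)b_s+w,\qquad
 \Gamma_s=\norm{b_s-\E[b_s\mid w_s]}^2 .
\]
If $\cI(f)<\infty$, then $U_s=\E[U\mid y_s,w_s]$ by \eqref{eq:Ucond}. For a vector field $X(y,w)$, put
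\[
 \cG_s(X)=3s^2\norm{\nabla_yX}^2+\delta\norm{\nabla_wX}^2 .
\]

\begin{lemma}[Energy identity]\label{lem:energy}
The position score satisfies $\frac{\mathrm d}{\mathrm ds}\norm{a_s}^2=-\cG_s(a_s)$. If $X\in L^2(f)$ and $X_s=\E[X\mid y_s,w_s]$, then
\begin{equation}\label{eq:energy}
 \int_0^1\cG_s(X_s)\dd s\le\norm{X-X_1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $F_sZ_s$ solves \eqref{eq:heat}, the product rule gives
\[
 (\partial_s-\mathsf L_s)\bigl(F_s|Z_s|^2\bigr)=-F_s\bigl(3s^2|\nabla_yZ_s|^2+\delta|\nabla_wZ_s|^2\bigr).
\]
This applies to $Z_s=a_s$, since $F_sa_s=\nabla_yF_s$. It also applies to $Z_s=X_s$, since $F_sX_s$ is the Gaussian convolution of $fX$. Integration in $(y,w)$ proves the first claim. For bounded $X$, it also gives
\[
 \int_r^1\cG_s(X_s)\dd s=\norm{X_r}^2-\norm{X_1}^2\le\norm X^2-\norm{X_1}^2=\norm{X-X_1}^2 .
\]
Let $r\downarrow0$. For general $X$, approximate in $L^2(f)$ by bounded fields. The derivatives of $X_s$ then converge pointwise, and Fatou's lemma applies.
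\end{proof}

\begin{lemma}[Decomposition of the spatial entropy]\label{lem:decomp}
For $0<s\le1$,
\begin{equation}\label{eq:decomp}
 \cM(f)=\cM(F_s)+\frac12\int_0^s\bigl(3r^2\norm{a_r}^2+\delta\,\Gamma_r\bigr)\dd r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:heat} and \eqref{eq:marginal}, the de Bruijn identities for $F_s$ and its marginal read
\[ \frac{\mathrm d}{\mathrm ds}\Ent(F_s)=-\tfrac32s^2\norm{a_s}^2-\tfrac\delta2\norm{b_s}^2,\qquad
 \frac{\mathrm d}{\mathrm ds}\Ent(\bar F_s)=-\tfrac\delta2\norm{\E[b_s\mid w_s]}^2 .
\]
Subtract and integrate. Data processing and lower semicontinuity of relative entropy give $\cM(F_r)\to\cM(f)$ as $r\downarrow0$.
\end{proof}

\subsection{Estimating the bulk velocity from one particle}

\begin{lemma}[Estimation error]\label{lem:mmse}
Suppose $\cI(f)<\infty$, and let $\cV=\norm{U-\E[U\mid v+B'_1]}^2$. Then
\begin{equation}\label{eq:mmse}
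 \cV\le36\bigl(\cM(f)+\cI(f)\bigr).
\end{equation}
Moreover, for $0<s\le1$,
\begin{equation}\label{eq:threebounds}
 \norm{U-\E[U\mid v]}^2\le\cV,\qquad \Gamma_s\le\cV,\qquad \int_0^1\cG_r(U_r)\dd r\le\cV .
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge0$, let $\tilde w_r=v+B'_r$ and $\Pi_rX=X-\E[X\mid\tilde w_r]$. The map $\Pi_r$ is a contraction of $L^2$. If $X$ is a function of $(x,v)$, then $\norm{\Pi_rX}$ is nondecreasing in $r$, because a later observation is an earlier one plus independent noise.

Let $\tilde f_r$ be the law of $(x,\tilde w_r)$, and let $\tilde b_r=\nabla_w\log\tilde f_r$. The de Bruijn identity in the velocity variable gives
\[
 \frac12\int_1^2\norm{\Pi_r\tilde b_r}^2\dd r=\cM(\tilde f_1)-\cM(\tilde f_2)\le\cM(f).
\]
Choose $r\in[1,2]$ with $\norm{\Pi_r\tilde b_r}^2\le2\cM(f)$. Since $u$ is a function of $x$, formula \eqref{eq:Ucond} with $\alpha=0$ becomes
\[
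 u+\E[\xi\mid x,\tilde w_r]=(1+r)\tilde b_r+\tilde w_r .
\]
Applying $\Pi_r$ removes the last term, so
\[
 \norm{\Pi_1u}\le\norm{\Pi_ru}\le3\sqrt{2\cM(f)}+\norm\xi .
\]
Hence $\sqrt\cV=\norm{\Pi_1(u+\xi)}\le3\sqrt{2\cM(f)}+2\sqrt{\cI(f)}$, which implies \eqref{eq:mmse}.

The first bound in \eqref{eq:threebounds} is $\norm{\Pi_0U}\le\norm{\Pi_1U}$. For the second, $w_s=\tilde w_{\delta s}$, and conditional Jensen gives
\[
 (1+\delta s)^2\,\Gamma_s=\norm{U_s-\E[U\mid w_s]}^2\le\norm{\Pi_{\delta s}U}^2\le\cV .
\]
The third follows from \eqref{eq:energy} and $\norm{U-U_1}\le\norm{\Pi_\delta U}$.
\end{proof}

We weight the position Fisher information by $s$. A truncation makes the integral finite. For $0<\varepsilon\le1$, let
\begin{equation}\label{eq:Y}
 \omega(s)=\min\{s,s^2/\varepsilon\},\qquad \cY_\varepsilon(f)=\int_0^1\omega(s)\norm{a_s}^2\dd s .
\end{equation}
On $(0,1]$ we have $s^2\le\omega\le s$ and $0\le\omega'\le2$. By \eqref{eq:decomp}, $\cY_\varepsilon\le\cM/\varepsilon$. As $\varepsilon\downarrow0$, $\cY_\varepsilon$ increases to $\cY_0=\int_0^1s\norm{a_s}^2\dd s$.

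\begin{lemma}[Coercivity]\label{lem:coercive}
If $\cI(f)<\infty$, then for $0<\varepsilon\le1$,
\begin{equation}\label{eq:coercive}
 \cM\le6\cY_\varepsilon+\cI,\qquad \cV\le216(\cY_\varepsilon+\cI),\qquad \cN\le C(\cY_0+\cI).
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic Sobolev inequality on the torus, applied at fixed $w$, gives $\cM(F_1)\le\frac12\norm{a_1}^2$. Since $\norm{a_s}$ is nonincreasing and $\int_0^1\omega\ge\frac13$, this is at most $\frac32\cY_\varepsilon$. Thus \eqref{eq:decomp} at $s=1$ and Lemma~\ref{lem:mmse} give
\[
 \cM\le3\cY_\varepsilon+\tfrac\delta2\cV\le3\cY_\varepsilon+18\delta(\cM+\cI).
\]
As $18\delta\le\frac12$, the first bound follows. The second then follows from \eqref{eq:mmse}.

For the third, let $\ell^2=s^3$. The densities $f$ and $\mathsf K_\ell f$ have the same velocity marginal, and $F_s$ is obtained from $\mathsf K_\ell f$ by adding velocity noise. Therefore
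\[
 \Ent(f)-\Ent(\mathsf K_\ell f)=\cM(f)-\cM(\mathsf K_\ell f)\le\cM(f)-\cM(F_s)\le\tfrac32s\,\cY_0+\tfrac\delta2s\,\cV .
\]
Divide by $s=\ell^{2/3}$.
\end{proof}

\subsection{The force defect}

We now coarse grain a controlled path at each time, and suppress $t$ in the notation.

\begin{lemma}[Transport of the observation]\label{lem:coarse}
Let $W_s=\E[W\mid y_s,w_s]$. For each $s\in(0,1]$,
\begin{equation}\label{eq:coarse}
 \partial_tF_s+w\cdot\nabla_yF_s=\nabla_w\cdot(F_sR_s),\qquad R_s=W_s-\delta s\,a_s .
\end{equation}
\end{lemma}

\begin{proof}
Convolve \eqref{eq:control} with the Gaussian kernel. The convolution of $fW$ is $F_sW_s$. By \eqref{eq:tweedie}, the convolution of $vf$ is $wF_s+\delta s\,\nabla_wF_s$. Finally, $\nabla_y\cdot\nabla_wF_s=\nabla_w\cdot(F_sa_s)$.
\end{proof}

The term $-\delta s\,a_s$ is the \emph{force defect}. In~\cite{LL} the defect comes from the interaction potential, whereas here it comes from free transport.

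\section{The corrector and observability}

We first deduce Theorem~\ref{thm:obs} from a differential inequality for the corrector, Proposition~\ref{prop:corrector}. We then prove that inequality from an exact formula at each scale, Lemma~\ref{lem:cross}.

\subsection{The corrector and the proof of Theorem~\ref{thm:obs}}

With the weight $\omega$ of \eqref{eq:Y}, define the cross term and the corrector by
\[
 \cJ_s(f)=\E[a_s\cdot U_s],\qquad \cJ(f)=\int_0^1\omega(s)\,\cJ_s(f)\dd s .
\]

\begin{lemma}[Bound on the corrector]\label{lem:size}
If $\cH(f)<\infty$, the integral converges absolutely and $|\cJ(f)|\le\delta^{-1/2}\cM(f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:marginal}, $a_s$ is orthogonal to all functions of $w_s$. Hence
\begin{equation}\label{eq:Jab}
 \cJ_s=(1+\delta s)\,\E[a_s\cdot b_s],\qquad |\cJ_s|\le(1+\delta)\norm{a_s}\sqrt{\Gamma_s}.
\end{equation}
Now use $\omega\le s$, the inequality
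\[
 s\norm{a_s}\sqrt{\Gamma_s}\le\frac1{\sqrt{3\delta}}\cdot\frac{3s^2\norm{a_s}^2+\delta\Gamma_s}2,
\]
and \eqref{eq:decomp}.
\end{proof}

\begin{proposition}[Evolution of the corrector]\label{prop:corrector}
For every controlled path on $[0,T]$ and every $0<\varepsilon\le1$,
\begin{equation}\label{eq:corrector}
 \cJ(f_T)-\cJ(f_0)\le\int_0^T\Bigl(-\tfrac12\cY_\varepsilon(f_t)+C\,\cD_t\Bigr)\dd t .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Consider a controlled path on $[0,T]$. Set $\eta=\int_0^T\cD_t\dd t$ and $m=\sup_t\cM(f_t)$, which is finite because $\cM\le\cH$. Proposition~\ref{prop:corrector} and Lemma~\ref{lem:size} give $\int_0^T\cY_\varepsilon\dd t\le C(m+\eta)$. Letting $\varepsilon\downarrow0$ and using Lemma~\ref{lem:coercive}, we obtain
\begin{equation}\label{eq:window}
 \int_0^T\bigl(\cM(f_t)+\cN(f_t)\bigr)\dd t\le C_1(m+\eta),
\end{equation}
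with $C_1$ independent of $T$.

Next we show that $\cM$ varies slowly. By Lemmas~\ref{lem:chain} and~\ref{lem:mmse},
\[
 \Bigl|\frac{\mathrm d}{\mathrm dt}\cM(f_t)\Bigr|\le\norm W\sqrt\cV\le6\cD_t+6\sqrt{m\cD_t}.
\]
The oscillation of $\cM(f_t)$ on $[0,T]$ is therefore at most
\[
 6\eta+6\sqrt{mT\eta}\le\tfrac m2+(6+18T)\eta .
\]
Thus $\cM(f_t)\ge\frac m2-(6+18T)\eta$ for all $t$. Insert this in \eqref{eq:window} and take $T=T_*:=4C_1$. The result is
\[
 2C_1m\le C_1(m+\eta)+T_*(6+18T_*)\eta .
\]
Hence $m\le C\eta$, and \eqref{eq:window} completes the proof.
\end{proof}

\subsection{Proof of the differential inequality}

\begin{lemma}[Evolution of the cross term]\label{lem:cross}
Along a controlled path and for fixed $s\in(0,1]$, the map $t\mapsto\cJ_s(f_t)$ is absolutely continuous, and
\begin{equation}\label{eq:cross}
 \partial_t\cJ_s=-\norm{a_s}^2-\E[W_s\cdot a_s]
 -\E\sum_{i,j}\bigl(\partial_{y_i}R_{s,j}\,\partial_{w_j}U_{s,i}+\partial_{w_i}R_{s,j}\,\partial_{y_i}U_{s,j}\bigr).
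\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:corrector}]
Fix a time with $\cD_t<\infty$, and write $\cY=\cY_\varepsilon(f_t)$. We multiply \eqref{eq:cross} by $\omega(s)$ and integrate in $s$. The first term gives $-\cY$. The second is at most $\norm W\sqrt\cY$ in absolute value, since $\norm{W_s}\le\norm W$ and $\int_0^1\omega\le1$.

For the last term, the Cauchy--Schwarz inequality gives
\[
 s\bigl(\norm{\nabla_yR_s}\norm{\nabla_wU_s}+\norm{\nabla_wR_s}\norm{\nabla_yU_s}\bigr)
 \le\frac1{\sqrt{3\delta}}\sqrt{\cG_s(R_s)\,\cG_s(U_s)} .
\]
By \eqref{eq:coarse} and $\omega\le s$,
\[
 \frac{\omega(s)}s\sqrt{\cG_s(R_s)}\le\sqrt{\cG_s(W_s)}+\delta\,\omega(s)\sqrt{\cG_s(a_s)} .
\]
Lemmas~\ref{lem:energy} and~\ref{lem:mmse} give $\int_0^1\cG_s(W_s)\dd s\le\norm W^2$ and $\int_0^1\cG_s(U_s)\dd s\le\cV$. For the force defect, Fubini's theorem and Lemma~\ref{lem:energy} give
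\[
 \int_0^1\omega(s)^2\cG_s(a_s)\dd s
 =\int_0^12\omega(r)\omega'(r)\int_r^1\cG_s(a_s)\dd s\dd r\le4\cY .
\]
Combining these bounds and using \eqref{eq:coercive},
\begin{align*}
 \int_0^1\omega\,\partial_t\cJ_s\dd s
 &\le-\cY+\norm W\sqrt\cY+\frac{\norm W+2\delta\sqrt\cY}{\sqrt{3\delta}}\,\sqrt\cV\\
 &\le-\cY+C\norm W\sqrt{\cY+\cI}+\sqrt{288\,\delta}\,(\cY+\cI).
\end{align*}
Our choice of $\delta$ gives $\sqrt{288\,\delta}\le\frac14$. By Young's inequality, the right-hand side is at most $-\frac12\cY+C\cD_t$.

The same bounds show that $\int_0^1\omega|\partial_t\cJ_s|\dd s\le C(\cM(f_t)/\varepsilon+\cD_t)$, which is integrable in time. We may therefore integrate in $t$ and exchange the integrals, obtaining \eqref{eq:corrector}.
\end{proof}

\subsection{Kinetic derivative at a fixed scale}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
We drop the index $s$ throughout this proof. Let $D=\partial_t+w\cdot\nabla_y-R\cdot\nabla_w$. By \eqref{eq:coarse}, $D\log F=\diver_wR$ and $\partial_t\E\phi=\E[D\phi]$. The commutators are
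\[
 D\partial_{y_i}=\partial_{y_i}D+\partial_{y_i}R\cdot\nabla_w,\qquad
 D\partial_{w_i}=\partial_{w_i}D+\partial_{w_i}R\cdot\nabla_w-\partial_{y_i}.
\]
Applied to $\log F$, they give
\[
 Da_i=F^{-1}\diver_w(F\,\partial_{y_i}R),\qquad
 Db_i=F^{-1}\diver_w(F\,\partial_{w_i}R)-a_i .
\]
Integrate by parts in $w$ and use $\partial_{w_j}a_i=\partial_{y_i}b_j$:
\[
 \partial_t\E[a\cdot b]=-\norm a^2-\E\sum_{i,j}\bigl(\partial_{y_i}R_j\,\partial_{w_j}b_i+\partial_{w_i}R_j\,\partial_{y_i}b_j\bigr).
\]
Multiply by $1+\delta s$, recall \eqref{eq:Jab}, and substitute $(1+\delta s)b=U-w$. This produces the double sum in \eqref{eq:cross} and the terms $-(1+\delta s)\norm a^2+\E\diver_yR$. An integration by parts in $y$ gives
\[
 \E\diver_yR=-\E[R\cdot a]=-\E[W_s\cdot a]+\delta s\norm a^2 ,
\]
and \eqref{eq:cross} follows.
\end{proof}

\section{Application to the local alignment model}

We bound the relative entropy by the quantities in Theorem~\ref{thm:obs}, deduce Theorem~\ref{thm:decay} and Corollary~\ref{cor:L1}, and then examine the dependence on the friction.

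\subsection{From spatial entropy to relative entropy}

Write $\cQ=\cM+\cN+\cI$.

\begin{proposition}[Static bound]\label{prop:static}
Suppose that $\cH(f)<\infty$, $\E v=0$, and $\cQ=\cQ(f)\le\frac1{100}$. Then
\begin{equation}\label{eq:staticL1}
 \norm{f-\mu}_{L^1}^2\le C\bigl(1+\cH(f)\bigr)\cQ .
\end{equation}
If $k>3d+2$, there is $\theta=\theta(d,k)>0$ such that
\begin{equation}\label{eq:static}
 \cH(f)\le C_2\,\cQ+C_{d,k}\bigl(1+m_k(f)\bigr)\cQ^{1+\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $g=\sqrt f$, $\bar g=\int g\dd x$, and $\psi_z=\sqrt{\mu_z}$. We regard $g$ as a function of $x$ with values in $L^2(\R^d)$, whose norm we denote by $|\cdot|_2$. Thus $|g(x)|_2=\sqrt{\rho(x)}$.

\smallskip\noindent\emph{Choice of a Maxwellian.}
Set $\iota(x)=|g(x)-\sqrt{\rho(x)}\,\psi_{u(x)}|_2$. Since $\bar g$ is the orthogonal projection of $g$ onto functions independent of $x$,
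\[
 \int|g-\bar g|_2^2\dd x\le\int\Bigl|g-\sqrt{\bar f}\Bigr|_2^2\dd x\le\cM,\qquad
 \int\iota^2\dd x\le\Ent(f\mid\rho\mu_u)\le\tfrac12\cI .
\]
Choose $x_0$ with $|g(x_0)-\bar g|_2^2+\iota(x_0)^2\le\cQ$, and put $u_0=u(x_0)$ and $\psi=\psi_{u_0}$. As $1-\sqrt\cQ\le|\bar g|_2\le1$, we have $|\sqrt{\rho(x_0)}-1|\le2\sqrt\cQ$. The triangle inequality now gives
\begin{equation}\label{eq:e2}
 |\bar g-\psi|_2\le4\sqrt\cQ,\qquad \norm e_{L^2(\T^d)}\le5\sqrt\cQ,\qquad\text{where } e(x)=|g(x)-\psi|_2 .
\end{equation}

Let $n$ be a unit vector along $u_0$. Since $\E v=0$,
\[
 |u_0|=\Bigl|\iint n\cdot(v-u_0)\,(g-\psi)(g+\psi)\dd v\dd x\Bigr|\le5\sqrt\cQ\,\bigl(\norm{n\cdot v}+|u_0|+1\bigr).
\]
As $5\sqrt\cQ\le\frac12$, it follows that
\begin{equation}\label{eq:u0}
 |u_0|\le10\sqrt\cQ\,\bigl(1+\norm{n\cdot v}\bigr).
\end{equation}
The entropy inequality gives $\frac14\norm{n\cdot v}^2\le\cH(f)+\log\sqrt2$. Since $\norm{f-\mu}_{L^1}\le2\norm e_{L^2}+|u_0|$, this proves \eqref{eq:staticL1}.

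\smallskip\noindent\emph{Gain of integrability.}
Let $\hat g(j)$, $j\in\mathbb Z^d$, be the Fourier coefficients of $g$ in $x$. With $\zeta$ a standard Gaussian vector,
\begin{align*}
 \Ent(f)-\Ent(\mathsf K_\ell f)&=\E_\zeta\Ent\bigl(f(\cdot-\ell\zeta,\cdot)\mid\mathsf K_\ell f\bigr)
 \ge\E_\zeta\int\bigl|g(x-\ell\zeta)-\sqrt{\mathsf K_\ell f}\,(x)\bigr|_2^2\dd x\\
 &\ge\sum_j\bigl(1-e^{-4\pi^2\ell^2|j|^2}\bigr)|\hat g(j)|_2^2 .
\end{align*}
The last step uses that the mean of $g(\cdot-\ell\zeta)$ minimizes the mean square distance. Taking $\ell=1/L$ gives
\[
 \sum_{|j|\ge L}|\hat g(j)|_2^2\le2L^{-2/3}\cN\qquad\text{for all }L\ge1 .
\]
A dyadic sum then yields $\sum_{j\ne0}|j|^{2\sigma}|\hat g(j)|_2^2\le C_\sigma\cN$ for $0<\sigma<\frac13$. Because $k>3d+2$, we can fix such a $\sigma$ with
\[
 1+\theta:=\Bigl(1+\frac{2\sigma}d\Bigr)\Bigl(1-\frac2k\Bigr)>1 .
\]
Let $\frac1p=\frac12-\frac\sigma d$. The Sobolev inequality at fixed $v$ and Minkowski's integral inequality bound the $L^p(\T^d)$ norm of $|g-\bar g|_2$ by $C_{d,k}\sqrt\cN$. With \eqref{eq:e2}, this gives
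\begin{equation}\label{eq:ep}
 \norm e_{L^p(\T^d)}^2\le C_{d,k}\,\cQ .
\end{equation}

\smallskip\noindent\emph{The bulk kinetic energy.}
Since $\E u=0$, we have $\norm u^2\le\int\rho|u-u_0|^2\dd x$. Let $A=\{x:e(x)+\iota(x)>\frac14\}$, so that $|A|\le C\cQ$. Outside $A$, we have $|\sqrt\rho-1|\le e\le\frac14$, and
\[
 2\bigl(1-\exp(-|u-u_0|^2/8)\bigr)=|\psi_u-\psi|_2^2\le4(e+\iota)^2\le\tfrac14 .
\]
Hence $\rho|u-u_0|^2\le C(e+\iota)^2$ there, and the complement of $A$ contributes at most $C\cQ$.

For $x\in A$, let $n(x)$ be a unit vector along $u(x)-u_0$. By Jensen's inequality and $g^2\le2\psi^2+2(g-\psi)^2$,
\[
 \rho|u-u_0|^2\le\int\bigl(n(x)\cdot(v-u_0)\bigr)^2g^2\dd v\le2+2\int|v-u_0|^2(g-\psi)^2\dd v .
\]
The constant contributes $2|A|\le C\cQ$. For the other term, H\"older's inequality and $(g-\psi)^2\le f+\mu_{u_0}$ give
\[
 \int_A\int|v-u_0|^2(g-\psi)^2\dd v\dd x
 \le\Bigl(\int_Ae^2\dd x\Bigr)^{1-2/k}\Bigl(\iint|v-u_0|^k(f+\mu_{u_0})\dd v\dd x\Bigr)^{2/k}.
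\]
By \eqref{eq:u0}, the last factor is at most $C_{d,k}(1+m_k(f))$. By \eqref{eq:ep},
\[
 \int_Ae^2\dd x\le|A|^{1-2/p}\norm e_{L^p}^2\le C_{d,k}\,\cQ^{1+2\sigma/d}.
\]
Thus $\norm u^2\le C\cQ+C_{d,k}(1+m_k(f))\cQ^{1+\theta}$, and \eqref{eq:split} gives \eqref{eq:static}.
\end{proof}

\subsection{Entropy decay}

Let $f$ be a weak solution with zero momentum and $\cH(f_0)<\infty$. Put $\Lambda=\gamma+\gamma^{-1}$ and $h_n=\cH(f_{nT_*})$ for $n=0,1,\dots$. By Lemma~\ref{lem:weak}, $\cD_t=(1+\gamma^2)\cI(f_t)$, and its integral over $[nT_*,(n+1)T_*]$ equals $\Lambda(h_n-h_{n+1})$. Theorem~\ref{thm:obs} therefore gives
\begin{equation}\label{eq:qn}
 \frac1{T_*}\int_{nT_*}^{(n+1)T_*}\cQ(f_t)\dd t\le q_n:=C_3\Lambda\,(h_n-h_{n+1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
In this proof, $c'$ and $C'$ are positive constants depending only on $d,k,\gamma,E$. By \eqref{eq:qn}, there is $t\in[nT_*,(n+1)T_*]$ with $\cQ(f_t)\le q_n$. At that time $h_{n+1}\le\cH(f_t)$, and $1+m_k(f_t)\le C'(n+1)$ by \eqref{eq:moments}. Proposition~\ref{prop:static} shows that
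\begin{equation}\label{eq:dichotomy}
 q_n>\tfrac1{100}\qquad\text{or}\qquad h_{n+1}\le C_2q_n+C'(n+1)\,q_n^{1+\theta}.
\end{equation}

We first obtain a stretched exponential bound. By \eqref{eq:dichotomy} and $h_{n+1}\le E$,
\[
 q_n\ge\min\Bigl\{\frac1{100},\ \frac{h_{n+1}}{2C_2},\ \Bigl(\frac{h_{n+1}}{2C'(n+1)}\Bigr)^{1/(1+\theta)}\Bigr\}
 \ge c'(n+1)^{-1/(1+\theta)}\,h_{n+1}.
\]
Thus $h_n\ge\bigl(1+c'(n+1)^{-1/(1+\theta)}\bigr)h_{n+1}$. Iterating,
\[
 h_n\le C'\exp\bigl(-c'n^{\theta/(1+\theta)}\bigr).
\]

Since $q_n\le C_3\Lambda h_n$, it follows that $q_n$ decays faster than any power of $n$. Hence there is $n_0=n_0(d,k,\gamma,E)$ such that, for all $n\ge n_0$, we have $q_n\le\frac1{100}$ and the last term in \eqref{eq:dichotomy} is at most $C_2q_n$. For these $n$,
\[
 h_{n+1}\le2C_2C_3\Lambda\,(h_n-h_{n+1}),\qquad\text{that is,}\qquad
 h_{n+1}\le\Bigl(1+\frac1{2C_2C_3\Lambda}\Bigr)^{-1}h_n .
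\]
The constants $C_2,C_3,T_*$ are absolute, and $2\le\Lambda\le2\max\{\gamma,\gamma^{-1}\}$. Since $\cH(f_t)$ is nonincreasing, \eqref{eq:decay} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L1}]
Summing \eqref{eq:qn} over $n$ gives $\int_0^\infty\cQ(f_t)\dd t\le C\Lambda\cH(f_0)$. The bound \eqref{eq:staticL1} also holds when $\cQ>\frac1{100}$, after enlarging $C$, because $\norm{f-\mu}_{L^1}\le2$. Integrate it in time and use $\cH(f_t)\le\cH(f_0)$.
\end{proof}

\subsection{Optimality of the friction scaling}\label{sec:optimal}

For small friction, the relaxation of temperature limits the rate. For large friction, it is limited by shear waves, whose viscosity is of order $\gamma^{-1}$. Both effects occur in exact solutions of the nonlinear equation.

\begin{proposition}[Upper bound on the rate]\label{prop:optimal}
For $d\ge2$ and $\gamma>0$, there is a weak solution with zero momentum, finite initial entropy, and all moments finite, such that
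\[
 \cH(f_t)\ge\tfrac14\,e^{-16\pi^2\min\{\gamma,\gamma^{-1}\}\,t},\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
Suppose first that $\gamma\le2\pi$. The spatially homogeneous centered Gaussian with variance $1+e^{-2\gamma t}$ solves \eqref{eq:FP}. Its entropy is at least $\frac d8e^{-4\gamma t}$, and $4\gamma\le16\pi^2\min\{\gamma,\gamma^{-1}\}$.

Now let $\gamma>2\pi$, and define
\[
 \Psi(\kappa)=\gamma\int_0^\infty\exp\Bigl((\kappa-\gamma)\tau-\frac{4\pi^2}{\gamma^2}\bigl(\gamma\tau-1+e^{-\gamma\tau}\bigr)\Bigr)\dd\tau .
\]
Since $\Psi(0)<1<\Psi(4\pi^2/\gamma)$, there is $\kappa\in(0,4\pi^2/\gamma)$ with $\Psi(\kappa)=1$. Note that $\kappa<\gamma$.

Let $(Z(t))_{t\in\R}$ be the stationary solution of $\mathrm dZ=-\gamma Z\dd t+\sqrt{2\gamma}\dd B$ in $\R^d$. Let $X(0)$ be uniform on $\T^d$ and independent of $Z$. Set $X_1(t)=X_1(0)+\int_0^tZ_1$ for $t\in\R$, and put $\phi(t,x)=e^{-\kappa t}\cos(2\pi x_1)$, which depends on $x$ only through $x_1$. With $\mathbf e_2$ the second coordinate vector, define
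\[
 V(t)=Z(t)+\gamma\,\mathbf e_2\int_0^\infty e^{-\gamma\tau}\phi\bigl(t-\tau,X_1(t-\tau)\bigr)\dd\tau,\qquad X(t)=X(0)+\int_0^tV .
\]
Then $\mathrm dV=\gamma(\phi(t,X)\mathbf e_2-V)\dd t+\sqrt{2\gamma}\dd B$.

For fixed $Z$, the map $X(0)\mapsto X(t)$ is a shear of the torus. So $X(t)$ is uniform and independent of $Z$. The variable $\int_{t-\tau}^tZ_1$ is centered Gaussian with variance $2\gamma^{-2}(\gamma\tau-1+e^{-\gamma\tau})$. Therefore
\[
 \E[V(t)\mid X(t)]=\Psi(\kappa)\,\phi(t,X(t))\,\mathbf e_2=\phi(t,X(t))\,\mathbf e_2 .
\]
The law of $(X(t),V(t))$ is thus a weak solution, with $u=\phi\,\mathbf e_2$ and zero momentum. At time zero, $V_2$ is $Z_2(0)$ plus a bounded shift that depends only on $X_1(0)$ and $Z_1$. Hence the entropy and all moments are finite. By \eqref{eq:split}, $\cH(f_t)\ge\frac12\norm u^2=\frac14e^{-2\kappa t}$, and $2\kappa<8\pi^2/\gamma$.
\end{proof}

\appendix

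\section{Regularity, chain rules, and weak solutions}\label{app}

\subsection{Regularity at a fixed scale}

Fix variances $\alpha,\beta>0$, and let $F$ be the coarse-grained density of a probability measure with $\norm v<\infty$. The bounds in this subsection may depend on $d$, $\alpha$, $\beta$, and $\norm v$, locally uniformly. The function $F$ is smooth and positive, and $|\log F|\le K(1+|w|^2)$ for some constant $K$.

By \eqref{eq:noise} and induction, every derivative of $\log F$ of positive order is a polynomial in conditional moments of $(\zeta,\zeta')$. It therefore belongs to $L^p(F)$ for all $p<\infty$. Let $X\in L^2(f)$. Every derivative of $\E[X\mid y,w]$ is a finite sum of such polynomials multiplied by terms $\E[X\,P(\zeta,\zeta')\mid y,w]$, with $P$ a polynomial. By H\"older's inequality it belongs to $L^p(F)$ for $p<2$, with norm at most a constant times $\norm X$. If $X$ is bounded, this holds for all finite $p$.

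Along a controlled path or a weak solution, the Gaussian kernel is an admissible test function, because the fluxes are integrable. Hence $F$ and its derivatives are absolutely continuous in $t$, locally uniformly in $(y,w)$, and the coarse equation holds pointwise for almost every $t$.

Each integrated identity in the paper follows from a pointwise identity in divergence form. We multiply it by a cutoff $\chi(w/L)$ and let $L\to\infty$. Divergences in $y$ integrate to zero on the torus. In Lemma~\ref{lem:energy} for bounded $X$ or for the position score, and in Lemma~\ref{lem:cross}, all other terms are integrable by the preceding bounds. Indeed, each term in Lemma~\ref{lem:cross} contains at most one factor involving $W$. In the entropy identities, the velocity flux is bounded by a constant times $F|S|(1+|w|^2)$, with $S\in L^2(F)$. The cutoff error is then at most a constant times $\int_{|w|\ge L}F|S||w|$, which tends to zero. The same argument applies at fixed $x$ when $\alpha=0$.

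\subsection{The chain rule}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Use the variances $\alpha=\epsilon$ and $\beta=\epsilon^2$, and denote the position and velocity scores by $a^\epsilon$ and $b^\epsilon$. The proof of Lemma~\ref{lem:coarse} gives \eqref{eq:coarse} with $R=\E[W\mid y,w]-\epsilon^2a^\epsilon$. Therefore
\begin{equation}\label{eq:mollified}
 \frac{\mathrm d}{\mathrm dt}\Ent(F)=-\E[R\cdot b^\epsilon]=-\E[W\cdot b^\epsilon]+\epsilon^2\,\E[a^\epsilon\cdot b^\epsilon].
\end{equation}
By \eqref{eq:noise}, the last term is at most $d\sqrt\epsilon$ in absolute value.

For almost every $t$, $b^\epsilon=\E[b\mid y,w]$ tends to $b$ in $L^2$. To see this, note that $\norm{b-b^\epsilon}\le\norm{b-\phi(y,w)}$ for every bounded continuous $\phi$, and that such $\phi$ are dense in $L^2(f)$. Also $\norm{b^\epsilon}\le\norm b$, which is square integrable in time. Finally, $\Ent(F)\to\Ent(f_t)$ for every $t$, by Jensen's inequality and lower semicontinuity. Integrating \eqref{eq:mollified} in time and letting $\epsilon\downarrow0$ proves the first formula.

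The marginal solves $\partial_t\bar f=\nabla_v\cdot(\bar f\,\E[W\mid v])$, and its score is $\E[b\mid v]$. The same argument gives $\frac{\mathrm d}{\mathrm dt}\Ent(\bar f_t)=-\E[W\cdot\E[b\mid v]]$. Subtract, and use $b-\E[b\mid v]=U-\E[U\mid v]$.
\end{proof}

\subsection{Weak solutions}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Coarse grain \eqref{eq:FP} with the variances $\epsilon$ and $\epsilon^2$. We obtain \eqref{eq:coarse} with
\[
 R=\gamma b^\epsilon+\gamma\,\E[v-u\mid y,w]-\epsilon^2a^\epsilon .
\]
Since $\norm{v-u}\le\norm v$,
\[
 \frac{\mathrm d}{\mathrm dt}\Ent(F)\le-\frac\gamma2\norm{b^\epsilon}^2+\frac\gamma2\norm v^2+d\sqrt\epsilon .
\]
Initially $\Ent(F)\le\Ent(f_0)$, and entropy is bounded below in terms of the second moment. Let $\epsilon\downarrow0$ and use the lower semicontinuity of entropy and Fisher information. It follows that $\cH(f_t)$ is locally bounded and that $\norm b^2$ is locally integrable in time. Thus $f$ is a controlled path with $W=\gamma\xi$.

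Let $\Phi\in C^2(\R^d)$ have a bounded Hessian. Testing the equation with $\Phi(v)\chi(v/L)$ and letting $L\to\infty$ gives
\begin{equation}\label{eq:Phi}
 \frac{\mathrm d}{\mathrm dt}\E\Phi=-\gamma\,\E[\xi\cdot\nabla\Phi]=\gamma\,\E\Delta\Phi-\gamma\,\E[\nabla\Phi(v)\cdot(v-u)] .
\end{equation}
Linear $\Phi$ gives conservation of momentum. For $\Phi=\frac12|v|^2$, add Lemma~\ref{lem:chain} to obtain
\[
 \frac{\mathrm d}{\mathrm dt}\cH(f_t)=-\gamma\,\E[\xi\cdot(\xi+u)]=-\gamma\,\cI(f_t),
\]
because $\E[\xi\mid x]=0$. This is \eqref{eq:Htheorem}.

If $\Phi$ is convex, then
\[
 \E[\nabla\Phi(v)\cdot(v-u)]=\E\bigl[(\nabla\Phi(v)-\nabla\Phi(u))\cdot(v-u)\bigr]\ge0 .
\]
Let $\Phi_L$ be the radial function equal to $|v|^k$ for $|v|\le L$, and continued for $|v|>L$ by the second-order Taylor polynomial of $r\mapsto r^k$ at $r=L$. It is convex with a bounded Hessian, $\Phi_L\le|v|^k$, and $\Delta\Phi_L\le dk(k-1)\Phi_L^{1-2/k}$. By \eqref{eq:Phi} and Jensen's inequality,
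\[
 \frac{\mathrm d}{\mathrm dt}(\E\Phi_L)^{2/k}\le2d(k-1)\gamma .
\]
Integrating in time and letting $L\to\infty$ proves \eqref{eq:moments}.
\end{proof}

\begin{thebibliography}{AAMN24}

\bibitem[AAMN24]{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, and M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE \textbf{17} (2024).

\bibitem[AZ24]{AZ} F.~Anceschi and Y.~Zhu, \emph{On a spatially inhomogeneous nonlinear Fokker--Planck equation: Cauchy problem and diffusion asymptotics}, Anal. PDE \textbf{17} (2024).

\bibitem[BGL14]{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem[BB21]{BB} R.~Bauerschmidt and T.~Bodineau, \emph{Log-Sobolev inequality for the continuum sine-Gordon model}, Comm. Pure Appl. Math. \textbf{74} (2021), 2064--2113.

\bibitem[Bou02]{Bouchut} F.~Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. \textbf{81} (2002), 1135--1159.

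\bibitem[Cho16]{Choi} Y.-P.~Choi, \emph{Global classical solutions of the Vlasov--Fokker--Planck equation with local alignment forces}, Nonlinearity \textbf{29} (2016), 1887--1916.

\bibitem[Des90]{Des} L.~Desvillettes, \emph{Convergence to equilibrium in large time for Boltzmann and B.G.K. equations}, Arch. Rational Mech. Anal. \textbf{110} (1990), 73--91.

\bibitem[DV05]{DV} L.~Desvillettes and C.~Villani, \emph{On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation}, Invent. Math. \textbf{159} (2005), 245--316.

\bibitem[GMM17]{GMM} M.~P.~Gualdani, S.~Mischler, and C.~Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).

\bibitem[GSV05]{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory \textbf{51} (2005), 1261--1282.

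\bibitem[H\'er07]{Herau} F.~H\'erau, \emph{Short and long time behavior of the Fokker--Planck equation in a confining potential and applications}, J. Funct. Anal. \textbf{244} (2007), 95--118.

\bibitem[KMT13]{KMT13} T.~K.~Karper, A.~Mellet, and K.~Trivisa, \emph{Existence of weak solutions to kinetic flocking models}, SIAM J. Math. Anal. \textbf{45} (2013), 215--243.

\bibitem[KMT15]{KMT15} T.~K.~Karper, A.~Mellet, and K.~Trivisa, \emph{Hydrodynamic limit of the kinetic Cucker--Smale flocking model}, Math. Models Methods Appl. Sci. \textbf{25} (2015), 131--163.

\bibitem[LL26a]{LLst} B.~Li and J.~Lu, \emph{Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics}, arXiv:2605.25083 (2026).

\bibitem[LL26b]{LL} B.~Li and J.~Lu, \emph{Entropic hypocoercivity via the Polchinski flow: an application to the lattice sine--Gordon model}, arXiv:2610.35759 (2026).

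\bibitem[Lu26]{Lu} J.~Lu, \emph{A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics}, arXiv:2605.01933 (2026).

\bibitem[Shv22]{Shv22} R.~Shvydkoy, \emph{Global hypocoercivity of kinetic Fokker--Planck--Alignment equations}, Kinet. Relat. Models \textbf{15} (2022), 213--237.

\bibitem[Shv24]{Shv24} R.~Shvydkoy, \emph{Global well-posedness and relaxation for solutions of the Fokker--Planck--Alignment equations}, preprint (2024).

\bibitem[Vil09]{Villani} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~950.

\end{thebibliography}

\end{document}
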